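\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ran}{ran}
\def\e{\varepsilon}
\def\K{\mathcal K}
\def\B{\mathcal B}

\begin{document}
\title[Compressions and diagonals via fixed points]
{On compressions and diagonals of operator functions: a fixed point approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of M\"uller and Tomilov on continuous compressions and diagonals of operator-valued functions. Their inductive approximation schemes are replaced by a single approximation, which the contraction principle then makes exact. The argument works over any compact metric space and also yields a time-dependent form of Bourin's pinching theorem.
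\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an infinite-dimensional separable Hilbert space and let $A$ be a bounded operator on $H$. Up to unitary equivalence, the compressions of $A$ are the operators $S^*AS$ with $S$ an isometry into $H$. The diagonals of $A$ are the sequences $(\langle Av_n,v_n\rangle)_{n=1}^\infty$ with $(v_n)_{n=1}^\infty$ an orthonormal basis. Both can be prescribed with great freedom when the essential numerical range $W_e(A)$ has interior points.

An early link between diagonals and $W_e(A)$ is due to Stout \cite{Stout}. Herrero \cite{Herrero} proved that a sequence in $\Int W_e(A)$ is a diagonal of $A$ as soon as it accumulates at some point of $\Int W_e(A)$. Bourin \cite{Bourin} passed from scalars to blocks: if $W_e(A)$ contains the unit disc, then any operators $D_n$ with $\sup_n\|D_n\|<1$ are the diagonal blocks of $A$ in a suitable orthogonal decomposition of $H$. This is known as the pinching theorem. Both results were extended in \cite{MT19} to entries which approach the boundary sufficiently slowly.

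In \cite{MT}, M\"uller and Tomilov let $A$ and the prescribed data depend continuously on a parameter, and showed that isometries and bases can be chosen to do the same. Our purpose is to give simpler proofs of their results. The first of these is the next statement, which for $T=[0,1]$ is \cite[Theorem 1.2]{MT}.

\begin{theorem}\label{compression}
Let $T$ be a compact metric space and $Z$ a separable Hilbert space. Suppose that $A\in C(T,L(H))$ and $D\in C(T,L(Z))$, that $0$ is an interior point of every $W_e(A(t))$, and that
\[
\max_{t\in T}\|D(t)\|<\min_{t\in T}\dist\bigl(0,\partial W_e(A(t))\bigr).
\]
Then some isometry-valued $S\in C(T,L(Z,H))$ satisfies
\[
S(t)^*A(t)S(t)=D(t),\qquad t\in T.
\]
\end{theorem}

The second one, \cite[Theorem 1.3]{MT}, concerns a fixed operator and smooth scalar data. Smoothness refers to real variables.

\begin{theorem}\label{smooth}
Let $A\in L(H)$, let $\Omega\subset\mathbb C$ be open, and let $d:\Omega\to\Int W_e(A)$ be of class $C^m$, $0\le m\le\infty$. Then there is an isometry-valued $S\in C^m(\Omega,L(\ell^2,H))$ with
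\[
S(\omega)^*AS(\omega)=d(\omega)I,\qquad\omega\in\Omega,
\]
whose columns $u_n(\omega)=S(\omega)e_n$ satisfy $u_n(\omega)\perp u_{n'}(\omega')$ for $n\ne n'$ and all $\omega,\omega'\in\Omega$.
\end{theorem}

The third one deals with diagonals. For $T=[0,1]$ it is \cite[Theorem 1.4]{MT}.

\begin{theorem}\label{diagonal}
Let $T$ be a compact metric space. Suppose that $A\in C(T,L(H))$ and $d_n\in C(T,\mathbb C)$, $n\in\mathbb N$, satisfy $d_n(t)\in\Int W_e(A(t))$ for all $n,t$, and
\[
\theta:=\inf_{n,t}\dist\bigl(d_n(t),\partial W_e(A(t))\bigr)>0.
\]
Then there are $v_n\in C(T,H)$ whose values at each $t\in T$ form an orthonormal basis of $H$ with
\[
\langle A(t)v_n(t),v_n(t)\rangle=d_n(t),\qquad n\in\mathbb N.
\]
If the $d_n$ are equicontinuous, then so are the $v_n$.
\end{theorem}

Our proof of Theorem \ref{diagonal} treats blocks and scalars alike. It therefore gives a time-dependent pinching theorem as well. This, like the passage from $[0,1]$ to compact metric spaces, was left open in \cite[Section 1]{MT}.

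\begin{theorem}\label{pinching}
Let $T$ be a compact metric space, let $A\in C(T,L(H))$, and assume that every $W_e(A(t))$ contains the unit disc. Let $Z_n\ne\{0\}$, $n\in\mathbb N$, be separable Hilbert spaces, and let $D_n\in C(T,L(Z_n))$ satisfy $\sup_{n,t}\|D_n(t)\|<1$. Then there are isometry-valued $S_n\in C(T,L(Z_n,H))$ such that, for all $t\in T$,
\[
H=\bigoplus_{n=1}^\infty\ran S_n(t)\qquad\text{and}\qquad S_n(t)^*A(t)S_n(t)=D_n(t),\quad n\in\mathbb N.
\]
\end{theorem}

The only earlier proof of Theorem \ref{compression} known to us is that of \cite[Section 4]{MT}. There $A(t)$ is compressed \emph{exactly} to a multiple of a bilateral shift $U$, which is in turn compressed to $D(t)$. Nearly all the work lies in the first stage. It involves Bourin's theorem, approximate finite-dimensional compressions, a procedure for improving them, a double induction over dimension and accuracy with control of Lipschitz constants, the Weyl--von Neumann theorem, and a lemma of Pokrzywa.

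Our main observation is that the first stage need not be exact. The classical isometry $W(X)$ which compresses $U$ to a strict contraction $X$ is a Lipschitz function of $X$. If $U$ is replaced by $U+E$, then $W(X)$ compresses it to
\[
X+W(X)^*EW(X).
\]
For small $E$ this is a small Lipschitz perturbation of the identity map, so it takes the prescribed value $D$, just as in the proof of the inverse function theorem. An approximate compression to $U$ can be written down directly. As a result, Theorem \ref{compression} needs only the spectral theorem and the contraction principle.

The same device removes the inductive construction of bases in \cite[Section 6]{MT}. We complete an orthonormal system to a basis by one small perturbation which does not depend on $t$, and absorb the resulting error by a fixed point argument. Theorem \ref{smooth} is independent of the rest, and its proof in \cite{MT} is already short. For completeness we include another one, which needs no partition of unity. Borrowed ingredients are credited where they occur, and no result of \cite{MT} or \cite{Bourin} is assumed. We do not address the question, raised in \cite{MT}, of time-dependent results under the Blaschke-type conditions of \cite{MT19}.

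\section{Notation and conventions}

Hilbert spaces are complex and separable, subspaces are closed, and $\dim H=\infty$. We write $L(Z,H)$ for the bounded operators from $Z$ to $H$, put $L(Z)=L(Z,Z)$, and set
\[
\B_r(Z)=\{X\in L(Z):\|X\|\le r\}.
\]
The symbols $\ran$ and $\bigvee$ denote the range and the closed linear span, and $C(T,Y)$ is the set of continuous maps from $T$ to $Y$. Operator functions are continuous in norm unless we say otherwise. The Lipschitz constant of a map $F$ is $\Lip(F)$. On a product of two metric spaces we use the sum of the distances.

\section{Preliminaries}

The essential numerical range $W_e(B)$ of $B\in L(H)$ consists of all limits $\lim_n\langle Bx_n,x_n\rangle$ with $(x_n)$ orthonormal. It is a compact convex set, see e.g.\ \cite{Bourin}. We use it through the following standard fact.

\begin{lemma}\label{choice}
If $\lambda\in W_e(B)$, $\delta>0$ and $F\subset H$ is finite, then there is a unit vector $u\perp F$ with $|\langle Bu,u\rangle-\lambda|\le\delta$.
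\end{lemma}

\begin{proof}
Let $(x_n)$ be orthonormal with $\langle Bx_n,x_n\rangle\to\lambda$, and let $x_n'$ be the projection of $x_n$ onto $F^\perp$. Since $x_n\to0$ weakly, $\|x_n-x_n'\|\to0$. Take $u=x_n'/\|x_n'\|$ with $n$ large.
\end{proof}

A non-empty set $\K\subset L(H)$ will be called \emph{admissible} if it is relatively compact in norm and $W_e(B)$ contains the closed unit disc for every $B\in\K$.

We shall also use that, for contractions $P,Q$ and any operator $B$,
\begin{equation}\label{basic}
\|P^*BP-Q^*BQ\|\le2\|B\|\,\|P-Q\|.
\end{equation}

\section{Compressions of operator-valued functions}

The proof of Theorem \ref{compression} rests on two lemmas. The first provides an approximate compression to a unitary operator. The vectors in its proof are chosen in the usual way, cf.\ \cite[Section 2]{Bourin}. Gluing orthogonal pieces with weights whose squares sum to $1$ is taken from \cite[Lemma 4.2 and Section 5]{MT}.

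\begin{lemma}\label{approx}
Let $\K$ be admissible, let $U$ be a unitary operator on a Hilbert space $Y$, and let $\e>0$. There is a Lipschitz isometry-valued map $V:\K\to L(Y,H)$ such that
\[
\|V(B)^*BV(B)-U\|\le\e,\qquad B\in\K.
\]
\end{lemma}

\begin{proof}
Put $\delta=\e/6$. By the spectral theorem there is a unitary $N$ with finite spectrum such that $\|N-U\|\le\delta$. Let $(e_k)$ be an orthonormal basis of $Y$ with $Ne_k=\lambda_ke_k$. Choose a $\delta$-net $B_1,\dots,B_p\in\K$ for $\K$, and set
\[
h_j(B)=\max\{0,\,2\delta-\|B-B_j\|\},\qquad f_j=\frac{h_j}{(h_1^2+\dots+h_p^2)^{1/2}}.
\]
The denominator is at least $\delta$ on $\K$. So the $f_j$ are Lipschitz there, and $\sum_jf_j^2=1$.

Enumerate the pairs $(j,k)$ and use Lemma \ref{choice} to pick, one after another, unit vectors $u_{jk}$ with
\[
|\langle B_ju_{jk},u_{jk}\rangle-\lambda_k|\le\delta,
\]
each orthogonal to $u$, $B_iu$ and $B_i^*u$ for all $i\le p$ and all vectors $u$ picked before it. Define
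\[
V(B)e_k=\sum_{j=1}^pf_j(B)u_{jk}.
\]
Then $V(B)$ is an isometry and $\|V(B)-V(B')\|^2=\sum_j|f_j(B)-f_j(B')|^2$, so $V$ is Lipschitz.

Given $B\in\K$, take $i$ with $\|B-B_i\|\le\delta$. By the choice of the vectors, $V(B)^*B_iV(B)$ is diagonal in the basis $(e_k)$, with $k$-th entry
\[
\sum_{j=1}^pf_j(B)^2\langle B_iu_{jk},u_{jk}\rangle.
\]
If $f_j(B)\ne0$, then $\|B_i-B_j\|\le3\delta$. Hence this entry is within $4\delta$ of $\lambda_k$, and $\|V(B)^*B_iV(B)-N\|\le4\delta$. Replacing $B_i$ by $B$ and $N$ by $U$ adds at most $2\delta$.
\end{proof}

The second lemma is the classical dilation of a strict contraction, see \cite{SNF}. The same formula appears in \cite[Proposition 4.6]{MT}, where its continuity is proved. We need the Lipschitz property.

\begin{lemma}\label{dilation}
Let $0<r<1$, and let $U$ be the shift $(Uy)_j=y_{j+1}$ on $Y=\ell^2(\mathbb Z,Z)$. There is a Lipschitz isometry-valued map $W:\B_r(Z)\to L(Z,Y)$ such that $W(X)^*UW(X)=X$ for all $X\in\B_r(Z)$.
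\end{lemma}

\begin{proof}
Let $\Delta_X=(I-X^*X)^{1/2}$. Define $(W(X)z)_j=\Delta_XX^jz$ for $j\ge0$, and $(W(X)z)_j=0$ for $j<0$. Since $\|\Delta_XX^jz\|^2=\|X^jz\|^2-\|X^{j+1}z\|^2$, the operator $W(X)$ is an isometry. The sequences $UW(X)z$ and $W(X)Xz$ agree for $j\ge0$, so
\[
W(X)^*UW(X)=W(X)^*W(X)X=X.
\]
On $\B_r(Z)$, a product of $j$ factors equal to $X$ or $X^*$ has Lipschitz constant at most $jr^{j-1}$. The binomial series thus gives $\Lip(\Delta)\le\sum_{j\ge1}2jr^{2j-1}<\infty$, and then $\Lip(W)\le\sum_{j\ge0}\bigl(r^j\Lip(\Delta)+jr^{j-1}\bigr)<\infty$.
\end{proof}

We now remove the error left by Lemma \ref{approx}.

\begin{proposition}\label{exact}
Let $\K$ be admissible and $0<c<1$. There is a Lipschitz isometry-valued map $R:\K\times\B_c(Z)\to L(Z,H)$ such that
\[
R(B,D)^*B\,R(B,D)=D,\qquad B\in\K,\quad D\in\B_c(Z).
\]
\end{proposition}

\begin{proof}
Fix $r\in(c,1)$ and take $U$ and $W$ from Lemma \ref{dilation}. Choose $\e>0$ with $\e\le r-c$ and $4\e\Lip(W)\le1$. Take $V$ from Lemma \ref{approx} and put $E(B)=V(B)^*BV(B)-U$, so that $\|E(B)\|\le\e$. For $X\in\B_r(Z)$,
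\begin{equation}\label{perturbed}
\bigl(V(B)W(X)\bigr)^*B\,\bigl(V(B)W(X)\bigr)=X+W(X)^*E(B)W(X).
\end{equation}
Given $B\in\K$ and $D\in\B_c(Z)$, the map
\[
X\longmapsto D-W(X)^*E(B)W(X)
\]
sends $\B_r(Z)$ into itself. By \eqref{basic}, its Lipschitz constant is at most $2\e\Lip(W)\le1/2$. Let $X(B,D)$ be its fixed point. By \eqref{perturbed}, the isometry
\[
R(B,D)=V(B)\,W(X(B,D))
\]
compresses $B$ to $D$.

For $X=X(B,D)$ and $X'=X(B',D')$, the fixed point equations give
\[
\|X-X'\|\le\|D-D'\|+\|E(B)-E(B')\|+\tfrac12\|X-X'\|.
\]
Moreover, $\Lip(E)\le1+2M\Lip(V)$, where $M=\sup_{B\in\K}\|B\|$. Hence $X(\cdot,\cdot)$ and $R$ are Lipschitz, with constants bounded in terms of $M$, $\Lip(V)$ and $\Lip(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compression}]
Let $\rho=\min_t\dist(0,\partial W_e(A(t)))$. The set $\K=\{A(t)/\rho:t\in T\}$ is admissible, and $\max_t\|D(t)/\rho\|\le c$ for some $c\in(0,1)$. Put $S(t)=R\bigl(A(t)/\rho,D(t)/\rho\bigr)$.
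\end{proof}

The proof also gives $\|S(t)-S(s)\|\le C\bigl(\|A(t)-A(s)\|+\|D(t)-D(s)\|\bigr)$ for some constant $C$. Thus $S$ is Lipschitz or H\"older continuous whenever $A$ and $D$ are.

\section{Smooth compressions}

As in \cite[Section 5]{MT}, we compress $A$ to a diagonal operator and write $d(\omega)$ as a convex combination of its entries. The weights come from the mean value parametrization of an exponential family, a standard tool in statistics \cite{BN}.

\begin{proof}[Proof of Theorem \ref{smooth}]
For a finite set $F\subset H$, the set $\{\langle Au,u\rangle:u\perp F,\ \|u\|=1\}$ is convex by the Toeplitz--Hausdorff theorem. Its closure contains $W_e(A)$ by Lemma \ref{choice}, so the set itself contains $\Int W_e(A)$. Let $(\lambda_k)_{k=1}^\infty$ be a dense sequence in $\Int W_e(A)$. Picking vectors one after another as in Lemma \ref{approx}, we get an orthonormal family $(x_{nk})_{n,k\in\mathbb N}$ such that $\langle Ax_{nk},x_{nk}\rangle=\lambda_k$, and $\langle Ax,x'\rangle=0$ for distinct members $x,x'$.

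Identify $\mathbb C$ with $\mathbb R^2$, with scalar product $\xi\cdot\lambda$, and define
\[
\varphi(\xi)=\log\sum_{k=1}^\infty2^{-k}e^{\xi\cdot\lambda_k},\qquad
w_k(\xi)=\bigl(2^{-k}e^{\xi\cdot\lambda_k-\varphi(\xi)}\bigr)^{1/2}.
\]
As $(\lambda_k)$ is bounded, $\varphi$ is of class $C^\infty$, and $w=(w_k)$ is a $C^\infty$ map into the unit sphere of $\ell^2$. We have $\nabla\varphi=\sum_kw_k^2\lambda_k$, and the Hessian of $\varphi$ is the quadratic form $\eta\mapsto\sum_kw_k^2\bigl(\eta\cdot(\lambda_k-\nabla\varphi)\bigr)^2$. It is positive definite, since the $\lambda_k$ are not collinear.

Let $z\in\Int W_e(A)$. For every $k$,
\[
\varphi(\xi)-\xi\cdot z\ge\xi\cdot(\lambda_k-z)-k\log2.
\]
Since $z$ is interior to a triangle with vertices among the $\lambda_k$, the left-hand side tends to infinity with $|\xi|$. Being strictly convex, it has exactly one critical point $\xi(z)$. Thus $\sum_kw_k(\xi(z))^2\lambda_k=z$, and $z\mapsto\xi(z)$ is of class $C^\infty$ by the inverse function theorem.

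Define a linear isometric map $\Lambda:\ell^2\to L(\ell^2,H)$ by $\Lambda(a)e_n=\sum_ka_kx_{nk}$. Then
\[
\Lambda(a)^*\Lambda(a)=\|a\|^2I,\qquad\Lambda(a)^*A\Lambda(a)=\Bigl(\sum_k|a_k|^2\lambda_k\Bigr)I,
\]
and $\Lambda(a)e_n\in\bigvee_kx_{nk}$. So $S=\Lambda\circ w\circ\xi\circ d$ has all the required properties.
\end{proof}

\section{Diagonals of operator-valued functions}

We first note that Proposition \ref{exact} can be carried out in infinitely many orthogonal subspaces at once.

\begin{lemma}\label{copies}
Let $\K$ be admissible, $0<r<1$, and let $Z_n$, $n\in\mathbb N$, be Hilbert spaces. There are mutually orthogonal infinite-dimensional subspaces $H_0,H_1,\dots$ of $H$ and isometry-valued maps $R_n:\K\times\B_r(Z_n)\to L(Z_n,H)$, $n\in\mathbb N$, such that $\sup_n\Lip(R_n)<\infty$ and, for all $B,X$,
\[
\ran R_n(B,X)\subset H_n,\qquad R_n(B,X)^*B\,R_n(B,X)=X.
\]
\end{lemma}

\begin{proof}
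We may take $Z_n=\ell^2$ for all $n$: in general, embed $Z_n$ in $\ell^2$, extend $X$ by zero, and restrict the resulting isometry to $Z_n$. Repeat the proof of Proposition \ref{exact} with $r$ in the role of $c$, but in Lemma \ref{approx} enumerate the triples $(j,k,n)$, $n\ge0$, and pick vectors $u_{jk}^{(n)}$ by the same rule. Put $H_n=\bigvee_{j,k}u_{jk}^{(n)}$. For each $n$ we obtain a map $V_n$ as in that lemma, with $\ran V_n(B)\subset H_n$. The functions $f_j$, and hence $\Lip(V_n)$, do not depend on $n$. So the resulting maps $R_n$ have a common Lipschitz bound.
\end{proof}

To fill out the whole space we use the next lemma, which is contained in a theorem of Olevskii \cite{Olevskii}. We prove it by successive rotations, a familiar technique in the study of diagonals, cf.\ \cite{BJ,MT19}.

\begin{lemma}\label{completion}
Let $(e_n)_{n=1}^\infty$ be an orthonormal sequence in a Hilbert space, and let $0<\e<1$. Then the space has an orthonormal basis $(g_n)_{n=1}^\infty$ with $\|g_n-e_n\|\le\e$ for all $n$.
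\end{lemma}

\begin{proof}
If $(e_n)$ is not a basis, extend it to one, and split $(e_n)$ into infinite subsequences, one for each added vector. Treating these separately, we may assume that a single vector $y_0$ was added. Put
\[
g_n=e_n\cos\e+y_{n-1}\sin\e,\qquad y_n=y_{n-1}\cos\e-e_n\sin\e,\qquad n\ge1.
\]
Then $g_1,\dots,g_n,y_n$ is an orthonormal basis of $F_n=\bigvee\{y_0,e_1,\dots,e_n\}$, and $\|g_n-e_n\|=2\sin(\e/2)\le\e$. For $x\in F_k$ and $n\ge k$, the distance from $x$ to $\bigvee_{i\le n}g_i$ equals $|\langle x,y_n\rangle|=(\cos\e)^{n-k}|\langle x,y_k\rangle|$, which tends to $0$. Hence $(g_n)$ is complete.
\end{proof}

Theorems \ref{diagonal} and \ref{pinching} are special cases of the following statement, in which each block has its own operator function.

\begin{proposition}\label{blocks}
Let $T$ be a metric space, $\K$ an admissible set and $0<c<1$. For $n\in\mathbb N$, let $Z_n\neq\{0\}$ be a Hilbert space, $A_n\in C(T,\K)$ and $D_n\in C(T,\B_c(Z_n))$. Then there are isometry-valued $S_n\in C(T,L(Z_n,H))$ and a constant $C$ such that, for all $t,s\in T$,
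\begin{gather}
H=\bigoplus_{n=1}^\infty\ran S_n(t),\qquad S_n(t)^*A_n(t)S_n(t)=D_n(t),\quad n\in\mathbb N,\label{goal}\\
\sup_n\|S_n(t)-S_n(s)\|\le C\sup_n\bigl(\|A_n(t)-A_n(s)\|+\|D_n(t)-D_n(s)\|\bigr).\label{modulus}
\end{gather}
\end{proposition}

\begin{proof}
Fix $r\in(c,1)$ and take $H_n$ and $R_n$ from Lemma \ref{copies}. Put $L=\sup_n\Lip(R_n)$ and $M=\sup_{B\in\K}\|B\|$, and choose $\e>0$ with
\[
2M\e\le r-c,\qquad4\e(1+6ML)\le1.
\]
Identify the $Z_n$ with mutually orthogonal subspaces of $H_0$, and let $\iota_n:Z_n\to H$ be the inclusions.

\smallskip
\emph{Step 1: a fixed decomposition of $H$.}
Write $Z_n=\mathbb Ce_n\oplus Z_n'$ with $\|e_n\|=1$, and apply Lemma \ref{completion} to $(e_n)$ in the space $H\ominus\bigoplus_nZ_n'$. Let $J_n:Z_n\to H$ send $e_n$ to $g_n$ and be the identity on $Z_n'$. The $J_n$ are isometries, and
\[
H=\bigoplus_n\ran J_n,\qquad\|J_n-\iota_n\|\le\e,\qquad\operatorname{rank}(J_n-\iota_n)\le1.
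\]

\smallskip
\emph{Step 2: moving the decomposition by a reflection.}
Let $\mathcal X$ be the set of sequences $X=(X_n)$ with $X_n\in C(T,\B_r(Z_n))$. It is complete for the distance $\sup_{n,t}\|X_n(t)-X_n'(t)\|$. For $X\in\mathcal X$ put
\[
Q_n(t)=\iota_n-R_n(A_n(t),X_n(t)),\qquad G_X(t)=I-\sum_nQ_n(t)Q_n(t)^*.
\]
The operators $Q_n(t)/\sqrt2$ are isometries into the mutually orthogonal subspaces $Z_n\oplus H_n$. So the series converges strongly to twice a projection, and $G_X(t)$ is a selfadjoint unitary. Since $Q_n(t)^*\iota_n=I$ and $Q_k(t)^*\iota_n=0$ for $k\ne n$,
\begin{equation}\label{swap}
G_X(t)\iota_n=R_n(A_n(t),X_n(t)).
\end{equation}
The function $G_X$ is strongly continuous, being a bounded direct sum of continuous blocks. By \eqref{swap}, and because $J_n-\iota_n$ has finite rank, the isometries
\[
S_n^X(t)=G_X(t)J_n
\]
are norm continuous in $t$. Also $H=\bigoplus_n\ran S_n^X(t)$ for every $X$ and $t$.

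\smallskip
\emph{Step 3: the choice of $X$.}
Consider the continuous functions $\Phi_n^X=(S_n^X)^*A_nS_n^X-X_n$. By \eqref{swap},
\begin{equation}\label{error}
\Phi_n^X=J_n^*(G_XA_nG_X)J_n-\iota_n^*(G_XA_nG_X)\iota_n,
\end{equation}
so \eqref{basic} gives $\|\Phi_n^X(t)\|\le2M\e\le r-c$. Hence $X\mapsto(D_n-\Phi_n^X)_{n=1}^\infty$ maps $\mathcal X$ into itself.

For $X,X'\in\mathcal X$ and $t,s\in T$, let
\[
\alpha=\sup_n\|A_n(t)-A_n(s)\|,\qquad\beta=\sup_n\|X_n(t)-X_n'(s)\|.
\]
Comparing blocks and using $\|Q_n\|=\sqrt2$, we get
\begin{equation}\label{G}
\|G_X(t)-G_{X'}(s)\|\le2\sqrt2\,L(\alpha+\beta)\le3L(\alpha+\beta).
\end{equation}
Thus $(G_XA_nG_X)(t)-(G_{X'}A_nG_{X'})(s)$ has norm at most $(1+6ML)(\alpha+\beta)$. Apply \eqref{basic} to this difference, with $P=J_n$ and $Q=\iota_n$. In view of \eqref{error}, we obtain
\begin{equation}\label{half}
\|\Phi_n^X(t)-\Phi_n^{X'}(s)\|\le2\e(1+6ML)(\alpha+\beta)\le\tfrac12(\alpha+\beta).
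\end{equation}
For $s=t$ we have $\alpha=0$, so our map is a strict contraction of $\mathcal X$. If $X$ is its fixed point, then $X_n+\Phi_n^X=D_n$, and $S_n=S_n^X$ satisfy \eqref{goal}.

Finally, take $X'=X$ in \eqref{half} and put $\gamma=\sup_n\|D_n(t)-D_n(s)\|$. Then $\beta\le\gamma+\frac12(\alpha+\beta)$, that is, $\beta\le\alpha+2\gamma$. By \eqref{G}, $\|S_n(t)-S_n(s)\|\le6L(\alpha+\gamma)$, which gives \eqref{modulus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diagonal}]
Put $A_n(t)=\theta^{-1}(A(t)-d_n(t)I)$. Each $W_e(A_n(t))$ contains the closed unit disc. Since $A(T)$ is compact and $|d_n(t)|\le\|A(t)\|$, the operators $A_n(t)$ form an admissible set. Apply Proposition \ref{blocks} with $Z_n=\mathbb C$ and $D_n=0$, and let $v_n(t)=S_n(t)1$. By \eqref{goal}, $(v_n(t))$ is an orthonormal basis and $\langle A(t)v_n(t),v_n(t)\rangle=d_n(t)$. By \eqref{modulus},
\[
\sup_n\|v_n(t)-v_n(s)\|\le C\theta^{-1}\Bigl(\|A(t)-A(s)\|+\sup_n|d_n(t)-d_n(s)|\Bigr),
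\]
which proves the assertion on equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinching}]
Apply Proposition \ref{blocks} with $\K=A(T)$ and $A_n=A$ for all $n$.
\end{proof}

\section{Operator-valued functions with selfadjoint values}

For a selfadjoint $B$, the set $W_e(B)$ is a real interval, the convex hull of the essential spectrum. Only the dilation has to be changed in this case. The next statement contains \cite[Theorems 7.5 and 7.6]{MT}.

\begin{theorem}
Let $T$ be a compact metric space and let $A\in C(T,L(H))$ have selfadjoint values. Assume that $[a,b]$ lies in the interior, relative to $\mathbb R$, of every $W_e(A(t))$. Then the conclusion of Theorem \ref{compression} holds for every $D\in C(T,L(Z))$ with $aI\le D(t)\le bI$, and the conclusion of Theorem \ref{diagonal} holds for all $d_n\in C(T,[a,b])$.
\end{theorem}

\begin{proof}
The endpoints of $W_e(A(t))$ are continuous in $t$. After an affine change we may therefore assume that $[a,b]\subset[-c,c]$ with $0<c<1$, and that $[-1,1]\subset W_e(A(t))$ for all $t$. Let $\K=A(T)$, and replace each ball $\B_r$ by its selfadjoint part. In place of Lemma \ref{dilation} take, as in \cite[Lemma 7.4]{MT}, $Y=Z\oplus Z$ and
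\[
U=I\oplus(-I),\qquad W(X)z=\Bigl(\frac{I+X}2\Bigr)^{1/2}z\oplus\Bigl(\frac{I-X}2\Bigr)^{1/2}z.
\]
Then $W(X)$ is an isometry, $W(X)^*UW(X)=X$, and $W$ is Lipschitz for $\|X\|\le r<1$ by the binomial series. The proof of Lemma \ref{approx} applies with $N=U$, since it only requires the eigenvalues $\pm1$ of $N$ to lie in each $W_e(B_j)$. The two maps whose fixed points we took preserve selfadjointness. Hence the proofs of Proposition \ref{exact}, Lemma \ref{copies} and Proposition \ref{blocks} remain valid. It suffices to put $S(t)=R(A(t),D(t))$ for the first assertion, and to take $A_n=A$, $Z_n=\mathbb C$ and $D_n=d_n$ for the second.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BN} O. Barndorff-Nielsen, \emph{Information and Exponential Families in Statistical Theory}, Wiley, Chichester, 1978.

\bibitem{Bourin} J.-C. Bourin, \emph{Compressions and pinchings}, J. Operator Theory \textbf{50} (2003), 211--220; arXiv:math/0211358.

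\bibitem{BJ} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

\bibitem{Herrero} D. A. Herrero, \emph{The diagonal entries of a Hilbert space operator}, Rocky Mountain J. Math. \textbf{21} (1991), 857--865.

\bibitem{MT19} V. M\"uller and Yu. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3565--3595; arXiv:1805.08188.

\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{On regularity of compressions and diagonals of operator functions}, arXiv:2512.15467.

\bibitem{Olevskii} V. Olevskii, \emph{Completion by perturbations}, arXiv:2008.12877.

\bibitem{Stout} Q. F. Stout, \emph{Schur products of operators and the essential numerical range}, Trans. Amer. Math. Soc. \textbf{264} (1981), 39--47.

\bibitem{SNF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic Analysis of Operators on Hilbert Space}, 2nd ed., Springer, New York, 2010.

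\end{thebibliography}
\end{document}
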